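\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\mX}{\mathcal X}
\newcommand{\mS}{\mathcal S}
\newcommand{\mD}{\mathcal D}
\newcommand{\bC}{\bar C}
\newcommand{\bnu}{\bar\nu}
\newcommand{\hr}{\hat r}
\newcommand{\hb}{\hat b}
\newcommand{\tb}{\tilde b}
\newcommand{\bone}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\hfill\ensuremath{\Box}}

\numberwithin{equation}{section}

\title[Equilibrium in a credit network game]{Equilibrium in a Mean Field Credit Network Game, via Shortest Paths and a Change of Measure}
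\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main theorem of Nadtochiy and Shkolnikov \cite{NS20}, which constructs an equilibrium without default cascades in a dynamic credit network game. First, we read off the interest rates and the loans from a shortest-path forest. Second, we find the default rates by Banach's fixed-point theorem, applied to their fourth roots. The contraction estimate comes from Girsanov's theorem and the triangle inequality, and it replaces all the parabolic regularity theory behind the original proof. As a by-product, the theorem holds for arbitrary initial distributions on $(0,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the credit network game of Nadtochiy and Shkolnikov and reprove their main theorem, \cite[Theorem 4.16]{NS20}.\footnote{Statements and numbering in \cite{NS20} refer to the arXiv version.} The players are a continuum of firms of finitely many types, which lend to one another along the edges of a directed graph. A firm defaults when its logarithmic capital reaches zero, and its creditors then take a loss. The theorem produces an equilibrium in which the interest rates and the loans are functions of the current default rates, and these rates are the unique fixed-point of an explicit map.

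Mean field interaction through hitting times has been studied in models of neurons \cite{DIRT} and of systemic risk \cite{NS19}, \cite{HLS}. When the connections are fixed, a positive fraction of the particles may be absorbed at one instant. The theorem shows that lenders who choose their connections can avoid such cascades. Other mean field games with default appear in \cite{BC}, \cite{DGT}, but we know of no proof of this theorem besides the original one.

That proof has a static and a dynamic part. The static part solves a linear system in the max-plus algebra using \cite{BCOQ}, removes lending cycles one at a time by a contradiction argument on a collapsed graph, and builds the loans by a second induction. The dynamic part writes the default rate as the boundary derivative of the solution to a Cauchy--Dirichlet problem. It then imports \cite[Lemmas 3.1, 3.2 and the proof of Proposition 4.1]{NS19}, which rest on Sobolev estimates for parabolic equations and on parabolic embedding and trace theorems. This is why \cite{NS20} needs initial densities that lie in $W^1_2(\RR_+)$ and vanish at $0$.

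We keep the division into two parts and change the argument in each. In the static part, every firm lends along an optimal path with the fewest edges. No cycle can then form, and the loans are given by a formula. In the dynamic part, we use that the interest rates ignore default rates above a fixed level, which makes them Lipschitz in the \emph{fourth roots} of the default rates. Fourth roots of densities can be compared by the triangle inequality in $L^4$, so it suffices to compare two Girsanov densities, a Gaussian computation. The result is a contraction on any finite time interval. No differential equation appears, and nothing is required of the initial distributions.

The individual tools are classical. The path formula and the forest go back to Bellman \cite{Bel}; the formula is the Kleene star used in \cite{NS20}. Girsanov representations of first passage densities can be found in \cite{IK}, and \cite{NS19} uses Girsanov's theorem to bound survival probabilities. Our use of the triangle inequality is a case of the data processing inequality \cite{AS}. Contractions built from Girsanov's theorem are familiar for McKean--Vlasov equations, see e.g.\ \cite{Lac}, and the exponentially weighted norm is due to Bielecki \cite{Bie}. The step that we have not seen elsewhere is the passage to fourth roots, which lets this method handle feedback through a first passage \emph{density}.

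Section \ref{se:model} describes the game and states the result (Theorem \ref{thm:main}). Sections \ref{se:static} and \ref{se:dynamic} solve the static and the dynamic problem, and Section \ref{se:verify} verifies the equilibrium conditions. The appendices are not used in this proof. They treat the two theorems of \cite{NS20} on fixed networks, concerning existence and fragility, whose statements need small corrections.

\section{Controlled dynamics and equilibrium}\label{se:model}

\subsection{Model setup}

Let $\mX$ be a finite set of types, with masses $\mu(x)>0$ that sum to $1$. We fix a directed graph on $\mX$ and write $x\to y$ if type $x$ may lend to type $y$. We also fix $\alpha,\alpha'\in\RR_+^\mX$ and $\sigma,\gamma,\bC>0$, where $\RR_+=[0,\infty)$. The initial values $Y^x_0$ lie in $(0,\infty)$ and are independent of a standard Brownian motion $W$. All functions of time below, other than processes, are deterministic and Borel.

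A \emph{market} consists of interest rates $r_t(x)\ge0$ and non-increasing survival functions $\theta_t(x)\in(0,1]$, with $\theta_0(x)=1$. A \emph{control} consists of the amount borrowed $C^b_t\ge0$, the amount lent $C^l_t\ge 0$, and an allocation $\nu_t\in\RR_+^\mX$ with $\sum_y\nu_t(y)\mu(y)\in\{0,1\}$. The logarithmic capital of a firm of type $x$ is
\begin{equation}\label{eq:Y}
\begin{split}
Y^x_t=Y^x_0&+\sigma W_t+\sum_y\mu(y)\int_0^t C^l_s\,\nu_s(y)\,\dd\log\theta_s(y)\\
&+\int_0^t\Big(\alpha'(x)+\alpha(x)(C^b_s-C^l_s)-r_s(x)C^b_s+C^l_s\sum_y\nu_s(y)r_s(y)\mu(y)\Big)\dd s,
\end{split}
\end{equation}
and the firm defaults at $\tau^x=\inf\{t\ge0:Y^x_t\le0\}$. The control is \emph{admissible} if these integrals are finite and, for almost every $t$, we have $C^l_t\le C^b_t+\bC$, and $\nu_t(y)=0$ unless $x\to y$. It is \emph{optimal} if, for every $z>0$, it maximizes
\begin{equation}\label{eq:J}
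\E\bigg[\int_0^{\tau^x}e^{-\gamma t}\,Y^x_t\,\dd t\,\bigg|\,Y^x_0=z\bigg]
\end{equation}
among the admissible controls.

\begin{definition}
A market $(r,\theta)$ and controls $(\bC^b(x),\bC^l(x),\bnu(x,\cdot))$, $x\in\mX$, form an \emph{equilibrium} if, for every $x$,
\begin{enumerate}[(i)]
\item the control of type $x$ is optimal;
\item $\bC^b_t(x)=\sum_y\bnu_t(y,x)\,\bC^l_t(y)\,\mu(y)$ for almost every $t$;
\item under this control, $\PP(\tau^x>t)=\theta_t(x)$ for all $t$.
\end{enumerate}
\end{definition}

\subsection{The two problems and the main theorem}

Following \cite{NS20}, we look for an equilibrium with $\theta_t(x)=\exp(-\int_0^th_s(x)\,\dd s)$, and we call $h\geq 0$ the default rate. Given $h\in\RR_+^\mX$, the \emph{static problem} asks for non-negative $(r,C^b,C^l,\nu)$ such that, for all $x$,
\begin{gather}
r(x)=\alpha(x)\vee\max_{y:\,x\to y}\big(r(y)-h(y)\big),\label{S1}\\
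\nu(x,\cdot)=\bone_{A(x)}/\mu(A(x))\ \text{ if }r(x)>\alpha(x),\qquad \nu(x,\cdot)=0\ \text{ otherwise},\label{S2}\\
C^b(x)=\sum_y\nu(y,x)\,C^l(y)\,\mu(y),\qquad C^l(x)=\big(\bC+C^b(x)\big)\bone_{\{r(x)>\alpha(x)\}}.\label{S3}
\end{gather}
Here $\max\emptyset=-\infty$, and $A(x)$ is some non-empty set of maximizers $y$ in \eqref{S1}.

We will see that \eqref{S1} has a smallest solution $\hr(h;\cdot)$. Set
\begin{equation}\label{eq:bhat}
\hb(h;x):=\alpha'(x)+\bC\big(\hr(h;x)-\alpha(x)\big)\ge0.
\end{equation}
The \emph{dynamic problem} asks for a fixed-point of the map that sends $h:\RR_+\to\RR_+^\mX$ to
\begin{equation}\label{eq:D}
\mD[h]_t(x):=-\frac{\dd}{\dd t}\log\PP\Big(Y^x_0+\int_0^s\hb(h_v;x)\,\dd v+\sigma W_s>0\ \text{ for all }s\le t\Big).
\end{equation}
Default rates that agree almost everywhere are identified.

\begin{theorem}\label{thm:main}
Let the $Y^x_0$ have arbitrary distributions on $(0,\infty)$.
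\begin{enumerate}[(a)]
\item There is a bounded Borel map $\mS$ that sends each $h\in\RR_+^\mX$ to a solution of \eqref{S1}--\eqref{S3} in which $r=\hr(h;\cdot)$ is the smallest solution of \eqref{S1}.
\item The map $\mD$ is well-defined and has exactly one fixed-point $h$. It is locally integrable, and the iterates of $\mD$ converge to it in $L^1_{\mathrm{loc}}$ from any starting point.
\item If each $Y^x_0$ has a density in $W^1_2(\RR_+)$ that vanishes at $0$, then $\mD$ takes values in $L^2_{\mathrm{loc}}$, and the iterates converge in $L^2_{\mathrm{loc}}$.
\item For any $\mS$ as in (a) and for $h$ as in (b), the functions
\[
\theta_t(x):=\exp\Big(-\int_0^th_s(x)\,\dd s\Big),\qquad (r_t,\bC^b_t,\bC^l_t,\bnu_t):=\mS(h_t)
\]
form an equilibrium.
\end{enumerate}
\end{theorem}

\begin{rmk}
With $\bar\lambda=-h$, this contains \cite[Theorem 4.16]{NS20}, including the existence of the map $\mS$ and the existence and uniqueness of the fixed-point to which that theorem refers. There, the hypothesis of (c) is assumed throughout and the fixed-point is sought in $L^2_{\mathrm{loc}}$. We have resolved two notational slips in \cite{NS20}. Allocations of total mass $0$ are allowed, as they are in its text and in its construction. The term $\alpha'(x)t$, which appears twice in its definition of $\mD$, is counted once, as \eqref{eq:Y} requires.
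\end{rmk}

\section{Solving the static problem}\label{se:static}

\begin{proposition}\label{prop:static}
Theorem \ref{thm:main}(a) holds. Moreover, with $a:=\max_x\alpha(x)$,
\begin{equation}\label{eq:lip}
\big|\hr(h;x)-\hr(\tilde h;x)\big|\le4a^{3/4}\sum_y\big|h(y)^{1/4}-\tilde h(y)^{1/4}\big|,\qquad h,\tilde h\in\RR_+^\mX.
\end{equation}
\end{proposition}

\noindent\textbf{Proof. Step 1: interest rates.} Give a path $x=x_0\to x_1\to\cdots\to x_k$, $k\ge0$, the value
\[
\alpha(x_k)-h(x_1)-\cdots-h(x_k).
\]
Erasing a loop does not decrease the value. Hence the largest value of a path from $x$ is attained on one of the finitely many paths with distinct nodes. Call it $\hr(h;x)$; it lies in $[\alpha(x),a]$. Splitting off the first edge shows that $\hr$ solves \eqref{S1}. Iterating \eqref{S1} along a path shows that any solution $r(x)$ is at least the value of that path, so $\hr$ is the smallest solution.

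If $h(x_i)\ge a$ for some $i\ge1$, then the value of the path is at most $0\le\alpha(x)$, both for $h$ and for $h\wedge a$. Therefore $\hr(h;x)=\hr(h\wedge a;x)$, and the left-hand side of \eqref{eq:lip} is at most $\sum_y|h(y)\wedge a-\tilde h(y)\wedge a|$. Since $u\mapsto u^4\wedge a$ has Lipschitz constant $4a^{3/4}$ on $\RR_+$, we obtain \eqref{eq:lip}.

\medskip

\noindent\textbf{Step 2: loans.} Write $r=\hr(h;\cdot)$, and let $d(x)$ be the least number of edges in a path from $x$ of value $r(x)$. Then $d(x)>0$ exactly when $r(x)>\alpha(x)$. In that case, the second node $y$ of such a shortest path satisfies
\[
x\to y,\qquad r(x)=r(y)-h(y),\qquad d(y)<d(x),
\]
because the remainder of an optimal path is optimal. Let $\varphi(x)$ be the first $y$ with these three properties, in a fixed ordering of $\mX$, and define $\nu$ by \eqref{S2} with $A(x)=\{\varphi(x)\}$.

As $d$ decreases along the edges $x\to\varphi(x)$, they form a forest. Let $m(x)$ be the total $\mu$-mass of the nodes $z\ne x$ from which these edges lead to $x$. Then
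\[
m(x)=\sum_{y:\,\varphi(y)=x}\big(\mu(y)+m(y)\big).
\]
Multiplying by $\bC/\mu(x)$, we see that \eqref{S3} is solved by
\[
C^b(x):=\bC\,m(x)/\mu(x),\qquad C^l(x):=\big(\bC+C^b(x)\big)\bone_{\{d(x)>0\}}.
\]
The triple $(C^b,C^l,\nu)$ depends only on the forest, and the forest is determined by finitely many comparisons of affine functions of $h$. So the solution is bounded and Borel in $h$. \ep

\section{Solving the dynamic problem}\label{se:dynamic}

We begin with a single firm, whose initial value $Y_0>0$ is independent of $W$. For a bounded drift $b:\RR_+\to\RR_+$, let
\[
\tau^b:=\inf\Big\{t\ge0:\,Y_0+\int_0^tb_s\,\dd s+\sigma W_t\le0\Big\},\qquad \theta^b_t:=\PP(\tau^b>t).
\]
Since $b\ge0$, we have $\theta^b_t\ge\theta^0_t>0$. By the reflection principle (see \cite[Section 2.8]{KS}), the driftless hitting time $\tau:=\tau^0$ has the density
\begin{equation}\label{eq:f0}
f^0(s)=\E\bigg[\frac{Y_0}{\sigma\sqrt{2\pi s^3}}\,e^{-Y_0^2/(2\sigma^2s)}\bigg].
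\end{equation}

\begin{lemma}\label{le:key}
The law of $\tau^b$ has a density $f^b$ on $\RR_+$. The default rates $H^b:=f^b/\theta^b$ of any two such drifts satisfy
\[
\big\|(H^b)^{1/4}-(H^{\tb})^{1/4}\big\|_{L^4([0,t])}\le\frac{1}{\sigma\sqrt{\theta^0_t}}\,\|b-\tb\|_{L^2([0,t])},\qquad t>0.
\]
\end{lemma}

\noindent\textbf{Proof. Step 1: change of measure.} Fix $t$ and set
\[
M^b:=\exp\Big(\frac1\sigma\int_0^tb_s\,\dd W_s-\frac1{2\sigma^2}\int_0^tb_s^2\,\dd s\Big),\qquad W^b_s:=W_s-\frac1\sigma\int_0^sb_v\,\dd v.
\]
Girsanov's theorem (see \cite[Section 3.5]{KS}) states that $W^b$ is a standard Brownian motion on $[0,t]$ under the probability measure $M^b\,\dd\PP$. Under this measure $Y_0$ keeps its law and is independent of $W^b$. Thus $\PP(\tau^b\in B)=\E[M^b\bone_{\{\tau\in B\}}]$ for Borel sets $B\subset[0,t]$. It follows that $f^b$ exists and that, for almost every $s\le t$,
\begin{equation}\label{eq:rep}
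f^b(s)=f^0(s)\,\E[M^b\,|\,\tau=s],\qquad\theta^b_s=\E[M^b\bone_{\{\tau>s\}}].
\end{equation}

\noindent\textbf{Step 2: the triangle inequality.} Let $U^b:=(M^b)^{1/4}$ and $\Delta:=\|U^b-U^{\tb}\|_{L^4(\PP)}$. By \eqref{eq:rep}, both $f^b(s)^{1/4}$ and $(\theta^b_s)^{1/4}$ are $L^4$-norms of $U^b$, with respect to measures that do not depend on $b$. The triangle inequality for these norms gives
\begin{gather*}
\int_0^t\big|f^b(s)^{1/4}-f^{\tb}(s)^{1/4}\big|^4\dd s\le\int_0^tf^0(s)\,\E\big[|U^b-U^{\tb}|^4\,\big|\,\tau=s\big]\,\dd s\le\Delta^4,\\
\big|(\theta^b_s)^{1/4}-(\theta^{\tb}_s)^{1/4}\big|\le\Delta,\qquad s\le t.
\end{gather*}
Now write
\[
(H^b)^{1/4}-(H^{\tb})^{1/4}=\frac{(f^b)^{1/4}-(f^{\tb})^{1/4}}{(\theta^b)^{1/4}}+(f^{\tb})^{1/4}\,\frac{(\theta^{\tb})^{1/4}-(\theta^b)^{1/4}}{(\theta^b\,\theta^{\tb})^{1/4}}.
\]
On $[0,t]$ both denominators are at least $\sqrt{\theta^0_t}$, and $\int_0^tf^{\tb}\le1$. So the $L^4([0,t])$-norm of this expression is at most $2\Delta/\sqrt{\theta^0_t}$.

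\medskip

\noindent\textbf{Step 3: a Gaussian moment.} Let $\delta:=b-\tb$ and $b(p):=\tb+p\delta$, $p\in[0,1]$. As $\log M^{b(p)}$ is a quadratic polynomial in $p$, we can differentiate pathwise:
\[
\frac{\dd}{\dd p}\,U^{b(p)}=\frac1{4\sigma}\,U^{b(p)}\int_0^t\delta_s\,\dd W^{b(p)}_s.
\]
Under $(U^{b(p)})^4\,\dd\PP=M^{b(p)}\,\dd\PP$, the last integral is a centered Gaussian with variance $\|\delta\|^2_{L^2([0,t])}$. The derivative therefore has $L^4(\PP)$-norm exactly $3^{1/4}\|\delta\|_{L^2([0,t])}/(4\sigma)$. Integrating over $p$ yields $\Delta\le\|\delta\|_{L^2([0,t])}/(2\sigma)$. \ep

\begin{rmk}
Square roots would give the Hellinger distance and a bound from $L^2$ to $L^2$, with a constant that is not small. The gain from $L^2$ to $L^4$ is what produces a contraction below.
\end{rmk}

\begin{proposition}\label{prop:dynamic}
Theorem \ref{thm:main}(b) and (c) hold.
\end{proposition}

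\noindent\textbf{Proof. Step 1: part (b).} We have $\mD[h](x)=H^b$, with $Y_0=Y^x_0$ and the bounded drift $b_s=\hb(h_s;x)\ge0$. So $\mD[h]$ is well-defined for every $h$. It is locally integrable, since $H^b\le f^b/\theta^0_T$ on $[0,T]$. In particular, so is any fixed-point. Also, the restriction of $\mD[h]$ to $[0,T]$ depends only on that of $h$. It therefore suffices to prove (b) on a fixed interval $[0,T]$ and for integrable $h$.

Substitute $u=h^{1/4}$, componentwise, and consider the map $\Phi[u]:=\mD[u^4]^{1/4}$ from $L^4([0,T];\RR_+^\mX)$ to itself. For $u,\tilde u$ in this set, put $v:=|u-\tilde u|$ and $w:=|\Phi[u]-\Phi[\tilde u]|$, where $|\cdot|$ is the maximum norm on $\RR^\mX$, and extend $v,w$ by zero beyond $T$. Lemma \ref{le:key}, \eqref{eq:bhat} and \eqref{eq:lip} give a constant $c_T>0$, independent of $u,\tilde u$, such that for all $t\ge0$ and $\beta>0$,
\[
\int_0^tw_s^4\,\dd s\le c_T\Big(\int_0^tv_s^2\,\dd s\Big)^2\le\frac{c_T\,e^{\beta t}}{\beta}\int_0^te^{-\beta s}v_s^4\,\dd s.
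\]
The second inequality is Cauchy--Schwarz. Multiplying by $2\beta e^{-2\beta t}$ and integrating over $t\ge0$, we get
\[
\int_0^Te^{-2\beta s}w_s^4\,\dd s\le\frac{2c_T}{\beta}\int_0^Te^{-2\beta s}v_s^4\,\dd s.
\]
For $\beta>2c_T$, this says that $\Phi$ is a contraction in an equivalent norm on $L^4$. By Banach's theorem, $\Phi$ has a unique fixed-point, and its iterates converge to it in $L^4$. Taking fourth powers gives (b).

\medskip

\noindent\textbf{Step 2: part (c).} A density $p_0\in W^1_2(\RR_+)$ with $p_0(0)=0$ satisfies $p_0(y)\le\|p_0'\|_{L^2}\sqrt y$. Then \eqref{eq:f0} shows that $f^0(s)$ is at most a constant times $s^{-1/4}$. By \eqref{eq:rep} with $t=T$ and the Cauchy--Schwarz and Jensen inequalities,
\[
\int_0^Tf^b(s)^{9/4}\,\dd s\le\Big(\int_0^Tf^0(s)^{7/2}\,\dd s\Big)^{1/2}\,\E\big[(M^b)^{9/2}\big]^{1/2}.
\]
The right-hand side is finite and bounded over all drifts $b\le\sup\hb$. Hence the range of $\mD$ is bounded in $L^{9/4}([0,T])$. Interpolation between $L^1$ and $L^{9/4}$ gives the convergence in $L^2$. \ep

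\section{Verifying the equilibrium conditions}\label{se:verify}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Only (d) remains. The proposed controls are admissible by \eqref{S2} and \eqref{S3}, since $\mS$ is bounded and $h$ is locally integrable. Condition (ii) is part of \eqref{S3}.

Take any admissible control $(C^b,C^l,\nu)$ for type $x$. By \eqref{S1}, we have $r_t(x)\ge\alpha(x)\ge0$, and $r_t(y)-h_t(y)\le r_t(x)$ whenever $x\to y$. So, for almost every $t$, the drift of $Y^x$ in \eqref{eq:Y} satisfies
\begin{align*}
&\alpha'(x)+\big(\alpha(x)-r_t(x)\big)C^b_t+C^l_t\Big(\sum_y\nu_t(y)\mu(y)\big(r_t(y)-h_t(y)\big)-\alpha(x)\Big)\\
&\qquad\le\alpha'(x)+\big(r_t(x)-\alpha(x)\big)\big(C^l_t-C^b_t\big)\le\hb(h_t;x).
\end{align*}
For the proposed control, both inequalities are equalities. Indeed, if $r_t(x)>\alpha(x)$, then the sum equals $r_t(x)$ and $C^l_t-C^b_t=\bC$. Otherwise $C^l_t=0$, and all three expressions equal $\alpha'(x)$.

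The proposed control thus gives the pathwise largest $Y^x$, and hence the latest default time. Since $Y^x$ is positive before default, it maximizes \eqref{eq:J}, which is (i). Finally, its drift is $\hb(h_t;x)$, so
\[
\PP(\tau^x>t)=\exp\Big(-\int_0^t\mD[h]_s(x)\,\dd s\Big)=\theta_t(x),
\]
which is (iii). \ep

\appendix

\section{Existence on a fixed network}

Sections 2 and 3 of \cite{NS20} concern fixed weights $K_{xy}\ge0$ (denoted there by $C(x)\kappa(x,\{y\})$) and continuous processes $Z^x$ on $[0,T]$ with $Z^x_0\ge0$. The interaction function $g:[0,1]\to[-\infty,0]$ is non-decreasing, finite and continuous on $(0,1]$, and $g(1)=0$. The particles are $Y^x_s=(Z^x-\ell^x)_{s\wedge\tau^x}$, where the loss $\ell:[0,T]\to[0,\infty]^\mX$ is non-decreasing and right-continuous and solves
\begin{equation}\label{eq:sys}
\ell^x_s=\Gamma[\ell]^x_s:=-\sum_yK_{xy}\,g\big(\PP(\tau^y>s)\big),\qquad\tau^y:=\inf\{s\in[0,T]:Z^y_s\le\ell^y_s\}.
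\end{equation}
We use the conventions $\inf\emptyset=\infty$, $0\cdot\infty=0$ and $\ell_{0-}=0$.

Throughout the appendices, $t\in[0,T)$ is fixed, $\ell$ solves \eqref{eq:sys} on $[0,t)$, and $q^x:=\PP(\tau^x\ge t)>0$ for all $x$. For $t=0$ this is no restriction. We write $\chi^x:=Z^x_t-\ell^x_{t-}$, which is non-negative on $\{\tau^x\ge t\}$.

\begin{theorem}\label{thm:ex}
Suppose that there are arbitrarily small $\eta\in(0,\infty)^\mX$ with
\begin{equation}\label{eq:eta}
\sum_yK_{xy}\Big(g(q^y)-g\big(\PP(\tau^y\ge t,\,\chi^y>\eta^y)\big)\Big)<\eta^x,\qquad x\in\mX.
\end{equation}
Then $\ell$ extends to a solution on $[0,T]$ with $\ell_t=\ell_{t-}$.
\end{theorem}

\noindent\textbf{Proof.} Consider all non-decreasing right-continuous extensions of $\ell|_{[0,t)}$ to $[0,T]$. For non-decreasing functions, right-continuity is the same as upper semicontinuity. So this set is closed under pointwise infima and is a complete lattice. The map $\Gamma$ sends it to itself, as survival functions are right-continuous, and it preserves the order. By Tarski's theorem \cite{Tar}, $\underline\ell:=\inf\{\ell':\Gamma[\ell']\le\ell'\}$ is a fixed-point.

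Let $\ell'$ be the extension that equals $\ell_{t-}+\eta$ on $[t,T]$. Then \eqref{eq:eta} says that $\Gamma[\ell']_t<\ell'_t$, so $\Gamma[\ell']\le\ell'$ on $[0,t+\delta)$ for some $\delta>0$. After resetting $\ell'$ to $\infty$ on $[t+\delta,T]$, we have $\Gamma[\ell']\le\ell'$ everywhere. Hence $\underline\ell_t\le\ell_{t-}+\eta$, and we let $\eta\to0$. \ep

\medskip

The monotone approach is that of \cite{CRS}, where it is attributed to Delarue, Nadtochiy and Shkolnikov and is combined with a continuity theorem for $\Gamma$. Tarski's theorem, a standard tool for clearing problems since \cite{EN}, makes continuity unnecessary.

\begin{rmk}\label{rem:inf}
For $t=0$, condition \eqref{eq:eta} is \cite[Assumption 2.2(a)]{NS20}. So Theorem \ref{thm:ex} gives the existence result \cite[Theorem 2.3]{NS20}, without parts (b)--(d) of that assumption, except that $Y^x$ is real-valued for certain only when $g(0)>-\infty$.

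This exception cannot be removed, and the cited theorem must allow the value $-\infty$ at default. Take one type, $g=\log$, $T=1$ and $Z=Z_0+W$, with $Z_0$ uniform on $[1,2]$ and independent of $W$. These satisfy \cite[Assumption 2.2]{NS20}. Any solution obeys $\ell_s\ge-K\log\PP(Z_s>\ell_s)$. Since $\PP(Z_s>z)\le e^{-(z-2)_+^2/2}$, the finite values of $\ell$ are bounded. If $K$ is large, then $-K\log\PP(Z_1>z)>z$ for all $z\ge0$, which forces $\ell_1=\infty$. So $\ell$ jumps from a finite value to $\infty$, and a positive fraction of the particles is sent to $-\infty$.
\end{rmk}

\section{Fragility of a fixed network}

Assume, in addition, that $g$ is continuously differentiable on $(0,1]$ with $g'>0$, and that no $Z^x_t$ has atoms. Given $c^x\ge0$ and $z^x>0$, let
\[
F^x(z):=g'(q^x)\,\PP\big(\tau^x\ge t,\ 0<\chi^x<z\big),\qquad Q_{xy}:=K_{xy}c^y,
\]
and let $\rho$ be the spectral radius of $Q$. Part (a) below uses the following consequence of \cite[Assumption 3.1]{NS20}. There are times $s_n\downarrow t$ and random variables $\xi^x_n$ such that the drawdowns $D^x_n:=-\min_{s\in[s_{n+1},s_n]}(Z^x_s-Z^x_t)$ satisfy
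\begin{equation}\label{eq:draw}
\begin{gathered}
\PP\big(D^x_n\ge z\,\big|\,Z^x_s,\,s\le t\big)\ge\PP(\xi^x_n\ge z),\qquad z\le z^x,\\
\liminf_{n\to\infty}\frac1n\log e_n\ge0,\qquad\text{where }e_n:=\min_x\E[\xi^x_n\wedge z^x].
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:frag}
\begin{enumerate}[(a)]
\item If $F^x(z)\ge c^xz$ on $[0,z^x]$ for all $x$, $\rho>1$, and \eqref{eq:draw} holds, then every solution extending $\ell$ jumps at $t$.
\item If $F^x(z)\le c^xz$ on $[0,z^x]$ for all $x$ and $\rho<1$, then some solution extending $\ell$ does not jump at $t$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof. (a).} We follow the recursion behind \cite[Theorem 3.3]{NS20}, but test it against a Perron vector instead of expanding it in a series. Suppose that $\ell_t=\ell_{t-}$. Then $\PP(\tau^y=t)=0$ for all $y$, and $u_n:=\ell_{s_n}-\ell_t\downarrow0$. Choose $\eps\in(0,1)$ with $\rho':=(1-\eps)^2\rho>1$. For large $n$,
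\[
u^x_n\ge(1-\eps)\sum_yK_{xy}\,g'(q^y)\,\PP(t\le\tau^y\le s_n).
\]
A particle with $\tau^y\ge t$ and $\chi^y\le D^y_n+u^y_{n+1}$ is absorbed by time $s_n$. Conditioning on the past and using \eqref{eq:draw}, we find, for large $n$,
\begin{align*}
g'(q^y)\,\PP(t\le\tau^y\le s_n)&\ge\E\big[F^y\big((\xi^y_n+u^y_{n+1})\wedge z^y\big)\big]\ge c^y\,\E\big[(\xi^y_n+u^y_{n+1})\wedge z^y\big]\\
&\ge c^y\big(e_n+u^y_{n+1}\,\PP(\xi^y_n\le z^y/2)\big)\ge(1-\eps)\,c^y\,(e_n+u^y_{n+1}).
\end{align*}
The last step uses $\PP(\xi^y_n\ge z^y/2)\le\PP(D^y_n\ge z^y/2)\to0$. By the Perron--Frobenius theorem, there is a probability vector $w$ with $wQ=\rho w$. For it, $w\cdot u_n\ge\rho'(e_n+w\cdot u_{n+1})$ for all $n$ from some $N$ on, with $u_N$ finite. Hence $w\cdot u_N\ge(\rho')^{n-N+1}e_n\to\infty$, a contradiction.

\medskip

\noindent\textbf{(b).} The vector $v:=\sum_{k\ge0}Q^k\bone$ is positive, and $Qv=v-\bone$. For $\eta=\eps v$, the left-hand side of \eqref{eq:eta} is at most $\eps(Qv)^x+o(\eps)$, which is less than $\eta^x$ for small $\eps$. Apply Theorem \ref{thm:ex}. \ep

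\begin{rmk}
Part (a) contains \cite[Theorem 3.3(a)]{NS20}. Part (b) is \cite[Theorem 3.3(b)]{NS20}, with solutions understood as in Remark \ref{rem:inf} and with the eigenvalue condition imposed on all irreducible components of $Q$. By (a), it is not enough to impose it on the closed ones.
\end{rmk}

\begin{thebibliography}{BCOQ92}

\bibitem[AS66]{AS} S.~M. Ali and S.~D. Silvey, \emph{A general class of coefficients of divergence of one distribution from another}, J. Roy. Statist. Soc. Ser. B \textbf{28} (1966), 131--142.

\bibitem[BCOQ92]{BCOQ} F.~Baccelli, G.~Cohen, G.~J. Olsder, and J.-P. Quadrat, \emph{Synchronization and linearity}, Wiley, 1992.

\bibitem[Bel58]{Bel} R.~Bellman, \emph{On a routing problem}, Quart. Appl. Math. \textbf{16} (1958), 87--90.

\bibitem[Bie56]{Bie} A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

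\bibitem[BC23]{BC} M.~Burzoni and L.~Campi, \emph{Mean field games with absorption and common noise with a model of bank run}, Stochastic Process. Appl. \textbf{164} (2023), 206--241.

\bibitem[CRS23]{CRS} C.~Cuchiero, S.~Rigger, and S.~Svaluto-Ferro, \emph{Propagation of minimality in the supercooled Stefan problem}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:2010.03580.

\bibitem[DIRT15]{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler, and E.~Tanr\'e, \emph{Particle systems with a singular mean-field self-excitation. Application to neuronal networks}, Stochastic Process. Appl. \textbf{125} (2015), 2451--2492.

\bibitem[DGT23]{DGT} M.~F. Djete, G.~Guo, and N.~Touzi, \emph{Mean field game of mutual holding with defaultable agents, and systemic risk}, arXiv:2303.07996.

\bibitem[EN01]{EN} L.~Eisenberg and T.~H. Noe, \emph{Systemic risk in financial systems}, Management Sci. \textbf{47} (2001), 236--249.

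\bibitem[HLS19]{HLS} B.~Hambly, S.~Ledger, and A.~S{\o}jmark, \emph{A McKean--Vlasov equation with positive feedback and blow-ups}, Ann. Appl. Probab. \textbf{29} (2019), 2338--2373.

\bibitem[IK11]{IK} T.~Ichiba and C.~Kardaras, \emph{Efficient estimation of one-dimensional diffusion first passage time densities via Monte Carlo simulation}, J. Appl. Probab. \textbf{48} (2011); arXiv:1008.1326.

\bibitem[KS91]{KS} I.~Karatzas and S.~E. Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem[Lac18]{Lac} D.~Lacker, \emph{On a strong form of propagation of chaos for McKean--Vlasov equations}, Electron. Commun. Probab. \textbf{23} (2018), no.~45.

\bibitem[NS19]{NS19} S.~Nadtochiy and M.~Shkolnikov, \emph{Particle systems with singular interaction through hitting times: application in systemic risk modeling}, Ann. Appl. Probab. \textbf{29} (2019), 89--129.

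\bibitem[NS20]{NS20} S.~Nadtochiy and M.~Shkolnikov, \emph{Mean field systems on networks, with singular interaction through hitting times}, Ann. Probab. \textbf{48} (2020), 1520--1556; arXiv:1807.02015.

\bibitem[Tar55]{Tar} A.~Tarski, \emph{A lattice-theoretical fixpoint theorem and its applications}, Pacific J. Math. \textbf{5} (1955), 285--309.

\end{thebibliography}

\end{document}
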